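# A Kohn–Sham–Dirac equation free of spurious magnetic anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crépieux and Bruno showed, for a uniform exchange field and at lowest relativistic order, that the spin-only Kohn–Sham–Dirac equation gives magnetic anisotropies of order $1/c^2$ where $1/c^4$ is expected. We treat non-uniform and non-collinear fields to all orders in $1/c$, and we remove the defect. When the exchange field acts only on the upper components of the Dirac spinor, the harmonic of rank $\ell$ in the angular dependence of the energy and of the conductivity is $O(c^{-2\ell})$. The free energy of electrons with Coulomb interaction obeys the same rule. No other local linear coupling has this property: for all the others, including the two in common use, the bound for even $\ell$ is $O(c^{-\ell})$ and is attained. In particular, they produce a cubic anisotropy of order $1/c^4$ instead of $1/c^8$. We obtain the spurious $1/c^2$ energy of a non-uniform collinear magnet in closed form, and estimate that it can exceed the spin-orbit anisotropy in light elements.

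## I. Introduction

The energy and the resistance of a magnet depend on the direction of its magnetization because of relativistic effects. Since the work of Van Vleck [1], this dependence has been classified by powers of the spin-orbit coupling. Uniaxial anisotropy and anisotropic magnetoresistance (AMR) appear at second order, that is at order $1/c^4$, and cubic anisotropy at order $1/c^8$. A relativistic density functional scheme ought to respect this classification.

Most such schemes replace the Kohn–Sham–Dirac Hamiltonian $H^A$ of current-density functional theory, which contains an effective vector potential, by a spin-only Hamiltonian [2]. With the rest energy subtracted, it belongs to the family

$$
H^\lambda=\begin{pmatrix}V+\Theta & c\,\boldsymbol\sigma\cdot\mathbf p\\ c\,\boldsymbol\sigma\cdot\mathbf p & V+\lambda\Theta-2mc^2\end{pmatrix},
\qquad \Theta=\boldsymbol\sigma\cdot\mathbf b(\mathbf r),\tag{1}
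$$

where $\mathbf b=-\mu_B\mathbf B_{\rm eff}$ and $\lambda$ is a real number.

This family contains every coupling $\sum_i b_i(\mathbf r)\Gamma_i$, with constant $4\times4$ matrices $\Gamma_i$, that is compatible with rotations, parity and the non-relativistic limit. Rotations require each $2\times2$ block of $\Gamma_i$ to be a multiple of $\sigma_i$, parity removes the off-diagonal blocks, and the limit fixes the upper block. Solid-state codes generally use $\beta\boldsymbol\Sigma\cdot\mathbf b$, or $\lambda=-1$, which we call $H^B$. Molecular codes often use $\boldsymbol\Sigma\cdot\mathbf b$, or $\lambda=+1$, and the difference is regarded as negligible [3].

Crépieux and Bruno [4] compared $H^A$ and $H^B$ at order $1/c^2$. For a uniform field, they found that $H^B$ contains a term $(\boldsymbol\sigma\cdot\mathbf p)(\mathbf b\cdot\mathbf p)$ which gives a uniaxial anisotropy and an AMR of order $1/c^2$. They estimated it to be small in transition metals and left two problems open: the effect of a non-uniform field, and the construction of a theory without spurious terms.

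Pauli Hamiltonians with a non-uniform exchange field have been derived in Refs. [5,6], and their additional terms are interpreted in recent work as a spin-orbit coupling induced by exchange [7]. Spin-group expansions of anisotropic properties [8] take the Van Vleck structure as their starting point. A return to $H^A$ is not a practical remedy, because its field must be free of divergence, and $b(\mathbf r)\mathbf n$ has this property for all directions $\mathbf n$ only if $b$ is constant. Livshits and Baer [9] have shown that imposing it breaks spin-rotation invariance even without relativity.

In this paper we address both problems. We show that

$$
H^C=c\,\boldsymbol\alpha\cdot\mathbf p+(\beta-1)mc^2+V+\frac{1+\beta}{2}\,\boldsymbol\Sigma\cdot\mathbf b ,\tag{2}
$$

which is the case $\lambda=0$, obeys the Van Vleck classification to all orders, and that it is the only member of (1) to do so. We also determine the orders in $1/c$ for the other members, and their leading spurious energy.

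Our tools have been used before for other purposes. The projector $(1+\beta)/2$ and the helicity transformation underlie the spin symmetry of the Dirac equation with spin-independent potentials [10]. A related substitution gives Dyall's exact separation of the spin-orbit terms [11]. The rescaling of the lower components comes from the analytic perturbation theory of Refs. [12,13].

Section II gives an exact representation of the Green's function in a frame that rotates with the magnetization. In Sec. III we deduce an effective Hamiltonian and an effective velocity valid to all orders, and from them the classification. Section IV compares the couplings and estimates the spurious terms. The calculations specific to $\lambda\neq0$, self-consistency and the interacting system are treated in the Appendices.

## II. Dirac Green's function

We work in all space or in a periodic cell, and assume that

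$$
\|V\psi\|+\big\|\,|\mathbf b|\,\psi\big\|\le C\|\psi\|_{H^1},\tag{3}
$$

where $H^1$ is the space of square-integrable functions with square-integrable gradient. By Hardy's inequality, point nuclei are allowed. For large $c$, the operator (1) is self-adjoint on $H^1$. We write

$$
\epsilon=\frac1{2mc^2},\qquad D=\frac{\boldsymbol\sigma\cdot\mathbf p}{\sqrt{2m}},\qquad k=\frac{|\mathbf p|}{\sqrt{2m}},\qquad h=\frac{\boldsymbol\sigma\cdot\mathbf p}{|\mathbf p|},
$$

with $h=1$ on states of zero momentum. Then $h^2=1$ and $D=hk=kh$.

Magnetic anisotropy is the response to a rigid rotation $\mathbf b(\mathbf r)\to R\,\mathbf b(\mathbf r)$ at fixed $V$. Let $U$ be a spin rotation with $U^\dagger\boldsymbol\sigma U=R\boldsymbol\sigma$. Any operator on two-component spinors can be written $A=A_0+\mathbf A\cdot\boldsymbol\sigma$, with $A_0$ and $\mathbf A$ independent of spin. Therefore

$$
A_R\equiv U^\dagger AU=A_0+\mathbf A\cdot R\boldsymbol\sigma\tag{4}
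$$

is a polynomial of degree at most one in the entries of $R$.

We now let $H$ be the Hamiltonian (1) with the field $R\mathbf b$, and write the Dirac spinor as

$$
\Psi=\mathcal U\begin{pmatrix}u\\ v\end{pmatrix},\qquad 
\mathcal U=\begin{pmatrix}U&0\\0&\sqrt\epsilon\,hU\end{pmatrix}.\tag{5}
$$

Since $\boldsymbol\sigma\cdot R\mathbf b=U\Theta U^\dagger$, multiplication gives

$$
\mathcal L(z)\equiv\mathcal U^\dagger(z-H)\,\mathcal U=
\begin{pmatrix}z-V-\Theta&-k\\-k&1+\epsilon(z-W_R)\end{pmatrix},\tag{6}
$$

$$
W_R=(hVh)_R+\lambda\,h_R\,\Theta\,h_R .\tag{7}
$$

The rotation now appears only in $W_R$, which is multiplied by $\epsilon$. By (4), $W_R$ is a polynomial in $R$ of degree at most

$$
\nu=\begin{cases}1&\text{if }\lambda=0,\\2&\text{if }\lambda\neq0.\end{cases}\tag{8}
$$

Let $\tilde H=k^2+V+\Theta$ be the non-relativistic Hamiltonian and $g=(z-\tilde H)^{-1}$ its Green's function. Neither depends on $R$. At $\epsilon=0$ the inverse of (6) is

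$$
\mathcal L_0^{-1}=\begin{pmatrix}g&gk\\kg&Q\end{pmatrix},\qquad Q=1+kgk .\tag{9}
$$

The operators $g$, $gk$ and $kg$ are bounded from $L^2$ to $H^1$. So is $Q$, by (3) and the identity $kQ=(z-V-\Theta)gk$. The operator $Y=W_R-z$ is bounded from $H^1$ to $L^2$. Hence the numbers

$$
q=\sup_R\|YQ\|,\qquad q'=\|gk\|\,\sup_R\|Ykg\|
$$

are finite. For $\epsilon q<1$, the upper block of $G=(z-H)^{-1}$ is given in the rotating frame by the convergent series

$$
\mathcal G(R)\equiv U^\dagger G_{++}U=g+\sum_{j\ge1}\epsilon^j\,gk\,(YQ)^{j-1}\,Y\,kg .\tag{10}
$$

This is the counterpart of the expansion in Ref. [4]. Its advantage is that the term of order $\epsilon^j$ is visibly a polynomial of degree at most $\nu j$ in $R$.

The harmonic of rank $\ell$ of a function $\Phi(R)$ is

$$
\Phi_\ell(R)=(2\ell+1)\int\chi_\ell(RR'^{-1})\,\Phi(R')\,dR' ,
$$

where $\chi_\ell$ is the character of rank $\ell$ and $dR'$ is the normalized invariant measure. For a function of a single direction $\mathbf n=R\hat{\mathbf z}$, this is the projection on the spherical harmonics of degree $\ell$.

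We use two of its properties. First, $\|\Phi_\ell\|\le(2\ell+1)\sup\|\Phi\|$, because $\int\chi_\ell^2=1$. Second, a polynomial of degree $d$ in $R$ has no harmonic of rank above $d$, by the Clebsch–Gordan rule. Only the terms with $j\ge j_\ell\equiv\lceil\ell/\nu\rceil$ therefore contribute to the harmonic of rank $\ell\ge1$ of (10), and

$$
\|\mathcal G_\ell\|\le(2\ell+1)\,\epsilon q'\,\frac{(\epsilon q)^{j_\ell-1}}{1-\epsilon q}.\tag{11}
$$

The constants are controlled by $C$, by $|z|$ and by the distance from $z$ to the spectrum of $\tilde H$. They do not otherwise depend on the size of the system or on its disorder.

For $H^C$ with bounded $V$, the leading term can be identified. Insert $Q=1+kgk$ in (10). Each term becomes a product of factors $g$ separated by vertices

$$
\epsilon^i\,kY^ik=\epsilon^i\big(D(V-z)^iD\big)_R,\qquad i\ge1,
$$

each of degree at most one in $R$. Rank $\ell$ at order $\epsilon^\ell$ requires $\ell$ vertices with $i=1$, and the spin-dependent part of each. That part of $\epsilon DVD$ is

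$$
\frac{\hbar}{4m^2c^2}\,\boldsymbol\sigma\cdot(\boldsymbol\nabla V\times\mathbf p).
$$

*For $H^C$, the harmonic $\mathcal G_\ell$ at order $c^{-2\ell}$ is thus exactly the one given by $\ell$-th order perturbation theory in the ordinary spin-orbit coupling.*

## III. Weak relativistic limit

### A. Effective Hamiltonian

We take a periodic cell, which may be a disordered supercell, and fix the Bloch vector. The spectrum of $\tilde H$ is discrete. Let $\Gamma$ be a contour that avoids it and encloses $N$ eigenvalues, with orthonormal eigenvectors $u_a^0$. Degeneracies are allowed.

Let $x$ be the real vector whose components are $\epsilon$ times the monomials of degree $0$ to $\nu$ in the entries of $R$. Then $|x|=O(\epsilon)$ uniformly in $R$, and

$$
\epsilon=x_0,\qquad \epsilon W_R=\sum_\alpha x_\alpha W_\alpha ,
$$

where the $W_\alpha$ are fixed symmetric operators, bounded from $H^1$ to $L^2$. We let $x$ vary freely near $0$, and call it physical when it comes from a pair $(c,R)$. Equation (6) reads $\mathcal L=z\mathcal J-\mathcal H$, with

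$$
\mathcal J=\begin{pmatrix}1&0\\0&x_0\end{pmatrix},\qquad
\mathcal H=\begin{pmatrix}V+\Theta&k\\k&-1+\sum_\alpha x_\alpha W_\alpha\end{pmatrix}.\tag{12}
$$

By (9) and a Neumann series,

$$
P(x)=\frac1{2\pi i}\oint_\Gamma\mathcal L^{-1}(z)\,\mathcal J\,dz
$$

is analytic near $x=0$ as an operator from $L^2$ to $H^1$.

At $x=0$ it is a projector onto the span of the $N$ vectors $(u_a^0,ku_a^0)$. For physical $x$ we have $\mathcal J=\mathcal U^\dagger\mathcal U$, so $\mathcal UP\,\mathcal U^{-1}$ is the spectral projector of $H$ for the interior of $\Gamma$. It also has rank $N$ for large $c$, since projectors that are close in norm have the same rank.

The vectors $P(x)(u_a^0,ku_a^0)$ have an overlap matrix $\mathsf S=1+O(|x|)$ in the metric $\mathcal J$. Orthonormalizing them with $\mathsf S^{-1/2}$ gives vectors $\psi_a=(u_a,v_a)$, analytic in $x$, with $\langle\psi_a,\mathcal J\psi_b\rangle=\delta_{ab}$. The effective Hamiltonian is

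$$
\mathsf H_{ab}(x)=\langle\psi_a,\mathcal H\psi_b\rangle .\tag{13}
$$

It is Hermitian and analytic in $x$. For physical $x$, it is exactly the matrix of $H$ in the orthonormal basis $\mathcal U\psi_a$ of the spectral subspace.

### B. Effective velocity operator

With $d_i=\sigma_i/\sqrt{2m}$, the matrix of the velocity $c\alpha_i$ in the same basis is

$$
\mathsf v^i_{ab}=\langle u_a,(d_ih)_R\,v_b\rangle+\langle(d_ih)_R\,v_a,u_b\rangle .\tag{14}
$$

Here $R$ appears without a factor $\epsilon$, and we must show that this dependence cancels. For physical $x$ we have $\mathcal H\psi_b=\sum_{a'}\mathcal J\psi_{a'}\mathsf H_{a'b}$. The lower row of this equation is

$$
v_b=ku_b+\epsilon W_Rv_b-\epsilon\sum_{a'}v_{a'}\mathsf H_{a'b}.
$$

We substitute it in (14). The terms without $\epsilon$ combine into $(d_iD+Dd_i)_R=p_i/m$, which is independent of $R$. Thus

$$
\mathsf v^i_{ab}=\frac1m\langle u_a,p_iu_b\rangle+\mathsf X^i_{ab}+(\mathsf X^i_{ba})^*,\tag{15}
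$$

$$
\mathsf X^i_{ab}=\big\langle u_a,\epsilon\big[(d_iVh)_R+\lambda(d_i)_R\Theta h_R\big]v_b\big\rangle-\sum_{a'}\langle u_a,\epsilon(d_ih)_Rv_{a'}\rangle\,\mathsf H_{a'b}.
$$

Each operator in $\mathsf X^i$ is $\epsilon$ times a polynomial of degree at most $\nu$ in $R$, and so is linear in $x$. Equation (15) therefore defines a Hermitian matrix, analytic in $x$, which is the exact velocity for physical $x$.

### C. Anisotropy of the energy and of the conductivity

We consider quantities of the form

$$
\Omega=\sum_a\omega(E_a),\qquad \sigma_{ij}=\sum_{a,b}F(E_a,E_b)\,\mathsf v^i_{ab}\mathsf v^j_{ba},\tag{16}
$$

where the sums run over eigenstates of $H$, and $\omega$ and $F$ are smooth functions of compact support. These include the band energy of an insulator. With a smooth cutoff outside any fixed energy window, they also include the grand potential of a metal and the Kubo conductivity, at non-zero temperature and with a finite lifetime.

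Choose $\Gamma$ to enclose the supports. In terms of the Fourier transform of $F$,

$$
\sigma_{ij}=\iint\hat F(t,t')\,{\rm Tr}\big(e^{it\mathsf H}\mathsf v^ie^{it'\mathsf H}\mathsf v^j\big)\,dt\,dt',
$$

and there is a similar formula for $\Omega$. Both quantities are therefore restrictions to physical $x$ of smooth functions $\Phi(x)$.

The Taylor polynomial of $\Phi$ of degree $j_\ell-1$ has degree at most $\nu(j_\ell-1)<\ell$ in $R$, so it has no harmonic of rank $\ell$. The remainder is $O(\epsilon^{j_\ell})$ uniformly in $R$.

These bounds are locally uniform in the Bloch vector, since it enters them only through the distance between $\Gamma$ and the spectrum of $\tilde H$. Finitely many contours then suffice for the whole Brillouin zone, and we may integrate over it. This proves our main result.

*For any $V$ and $\mathbf b$ satisfying (3), and for every $\ell$, the harmonics of rank $\ell$ of the quantities (16) obey*

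$$
\Omega_\ell,\ (\sigma_{ij})_\ell=
\begin{cases}
O(c^{-2\ell})&\text{for }H^C,\\[2pt]
O(c^{-2\lceil\ell/2\rceil})&\text{for }\lambda\neq0 .
\end{cases}\tag{17}
$$

Appendix B shows that the second line cannot be improved for any even $\ell$ and any $\lambda\ne0$. *Hence $H^C$ is the only Hamiltonian of the family (1) that obeys the first line.*

Appendix C extends (17) to the self-consistent total energy near a non-degenerate solution. Appendix D shows that the free energy of interacting electrons obeys the first line, which is why we call the larger terms spurious.

## IV. Discussion

The consequences of (17) for the usual anisotropic properties are as follows.

| Property | Rank $\ell$ | $\lambda\neq0$, including $H^B$ | $H^C$ |
|---|---|---|---|
| Anomalous Hall effect, leading term | 1 | $O(c^{-2})$ | $O(c^{-2})$ |
| Uniaxial anisotropy, AMR | 2 | $O(c^{-2})$ | $O(c^{-4})$ |
| Cubic anisotropy | 4 | $O(c^{-4})$ | $O(c^{-8})$ |
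| Hexagonal in-plane anisotropy | 6 | $O(c^{-6})$ | $O(c^{-12})$ |

The defect found in Ref. [4] is thus the first of an infinite series. Its origin is simple. To leading order the lower spinor is proportional to $\boldsymbol\sigma\cdot\mathbf p$ times the upper one, so its spin is the upper spin turned by $\pi$ about the momentum. An exchange field acting on it couples the magnetization to the direction of motion, even when $V=0$.

For a collinear field $b(\mathbf r)\mathbf n$ of arbitrary profile, Appendix A gives the whole anisotropy at order $1/c^2$:

$$
\Omega(\mathbf n)={\rm const}+\frac{\lambda\hbar^2}{2m^2c^2}\sum_af_as_a\int b(\mathbf r)\,\big|\mathbf n\cdot\boldsymbol\nabla\phi_a\big|^2\,d\mathbf r+O(c^{-4}).\tag{18}
$$

Here $\phi_a$, $s_a=\pm1$ and $f_a$ are the non-relativistic orbitals, their spins along $\mathbf n$ and their occupations. The error of an existing calculation can therefore be evaluated from non-relativistic data. It has opposite signs for the couplings $\beta\boldsymbol\Sigma$ and $\boldsymbol\Sigma$. Averaging the results of the two cancels (18), but not the spurious cubic term of Appendix B, which is proportional to $\lambda^2$.

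To estimate (18), take one unpaired electron in the orbital $M=0$ of a shell of angular momentum $L$, with $b$ constant over the shell and $|\lambda|=1$. By Appendix A, the spurious anisotropy constant has magnitude

$$
K=\frac{L(L+1)}{(2L-1)(2L+3)}\,\frac{|b|\,T}{mc^2},\tag{19}
$$

where $T$ is the kinetic energy of the orbital. The estimate of Ref. [4] used a Fermi energy of 10 eV as this scale, whereas $T$ is much larger. We take $|b|=1$ eV and Slater orbitals with the exponents $\zeta$ of Ref. [14], for which $T=13.6\,\zeta^2$ eV. As in Ref. [4], we estimate the true anisotropy as $\xi^2/(5\ {\rm eV})$, where $\xi$ is the spin-orbit constant.

- For the $3d$ shell of iron, $\zeta=3.73$ and $K\approx1\times10^{-4}$ eV. With $\xi=0.1$ eV, this is about 5% of the true anisotropy.
- For the $2p$ shell of carbon, $\zeta=1.57$ and $K\approx3\times10^{-5}$ eV. With $\xi\approx5$ meV, this is about five times the true anisotropy.

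These are only orders of magnitude, and $K$ is much smaller when the spin density is nearly spherical. They support the conclusion of Ref. [4] for bulk transition metals, but indicate that it does not extend to magnets made of light elements.

Using $H^C$ requires only that the lower components be omitted from the spin density and from the exchange term. They remain in the charge density. The scheme is variational (Appendix C), and it is the four-component analogue of adding the exchange field directly to a two-component Hamiltonian.

It also simplifies the single-site problem. For spherical $V$ and $b$, the operator $hVh$ commutes with the total angular momentum and with parity, hence with $\mathbf L^2$. So does the whole of (6) when $\lambda=0$. The coupling between $L$ and $L\pm2$, which is customarily neglected for $H^B$ [15], is then absent exactly. Neglecting it in $H^B$ does not remove (19), which is diagonal in $L$.

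The results have definite limits. Equation (17) fixes orders in $1/c$, and the accuracy of the coefficients still depends on the functional. We have not shown that the physical value of $c$ lies within the radius of convergence for a given material. Metals at strictly zero temperature are not covered. Finally, the Breit interaction gives a real anisotropy of order $1/c^2$, including the dipolar energy [16]. It is a two-body effect, to be added separately.

In summary, the Dirac problem with the exchange field on the upper components depends on the orientation of the magnetization only through $R/c^2$. This gives a local Kohn–Sham–Dirac equation, unique in its class, in which no magnetic anisotropy appears before its Van Vleck order. For the couplings now in use, harmonics of even rank can appear at half that order, and the leading error is given by (18).

## APPENDIX A: LOWEST-ORDER ANISOTROPY FOR A NON-UNIFORM FIELD

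We differentiate (13) at $x=0$, using $\langle\psi_a,\mathcal J\psi_a\rangle=1$ and $v_a=ku_a^0$. This gives

$$
\delta\mathsf H_{aa}=\epsilon\,\langle ku_a^0,(W_R-E_a)\,ku_a^0\rangle ,
$$

and $\delta\Omega=\sum_af_a\,\delta\mathsf H_{aa}+O(\epsilon^2)$ with $f_a=\omega'(E_a)$. The term containing $E_a$ is independent of $R$.

For a collinear field we can choose $Uu_a^0=\phi_a\eta_a$, where the constant spinor $\eta_a$ obeys $(\boldsymbol\sigma\cdot\mathbf n)\eta_a=s_a\eta_a$. The remaining term is then

$$
\frac1{4m^2c^2}\sum_af_a\sum_{i,j}\int(p_i\phi_a)^*(p_j\phi_a)\;\eta_a^\dagger\sigma_i\,(V+\lambda b\,\boldsymbol\sigma\cdot\mathbf n)\,\sigma_j\eta_a\,d\mathbf r .\tag{A1}
$$

The Pauli algebra gives

$$
\eta_a^\dagger\sigma_i\sigma_j\eta_a=\delta_{ij}+is_a\varepsilon_{ijl}n_l,\qquad
\eta_a^\dagger\sigma_i(\boldsymbol\sigma\cdot\mathbf n)\sigma_j\eta_a=s_a(2n_in_j-\delta_{ij})-i\varepsilon_{ijl}n_l .
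$$

After integration over the Brillouin zone, $\Omega$ is even in $\mathbf n$ by time reversal, so the terms linear in $\mathbf n$ vanish. The only remaining angular dependence comes from $2s_an_in_j$, which gives (18).

Now let $b$ be spherical and $\phi=\varphi(r)Y_{LM}$. The gradient formula reads

$$
\partial_z\phi=A_{L+1}\Big(\varphi'-\frac Lr\varphi\Big)Y_{L+1,M}+A_L\Big(\varphi'+\frac{L+1}r\varphi\Big)Y_{L-1,M},\qquad A_L^2=\frac{L^2-M^2}{4L^2-1}.
$$

Let $I_+$ and $I_-$ be the integrals of the squares of the two brackets with weight $b(r)r^2$. The quadratic form $\int b\,|\partial_z\phi|^2$ is diagonal in $M$, with values $A_{L+1}^2I_++A_L^2I_-$. Taking the quantization axis along $\mathbf n$, we find that the contribution of the shell to (18) is a constant plus

$$
-\frac{\lambda\hbar^2}{2m^2c^2}\left[\frac{I_+}{(2L+1)(2L+3)}+\frac{I_-}{(2L-1)(2L+1)}\right]\sum_af_as_a\big\langle(\mathbf L\cdot\mathbf n)^2\big\rangle_a ,\tag{A2}
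$$

with $\mathbf L$ in units of $\hbar$.

For constant $b$, integration by parts gives $I_\pm=2mbT/\hbar^2$. For the orbital $M=0$ about an axis at angle $\vartheta$ from $\mathbf n$, one has $\langle(\mathbf L\cdot\mathbf n)^2\rangle=\frac12L(L+1)\sin^2\vartheta$. The coefficient of $\sin^2\vartheta$ in (A2) then has the magnitude (19).

## APPENDIX B: EXACT SOLUTION FOR A UNIFORM FIELD

Let $V=0$ and $\mathbf b=b\,\mathbf n$, with $b>0$ constant. Eliminating the lower components of a plane wave in (1) gives

$$
\Big[E-\Theta-D\,\frac{1+\epsilon E+\epsilon\lambda\Theta}{\Delta}\,D\Big]u=0,\qquad \Delta=(1+\epsilon E)^2-\epsilon^2\lambda^2b^2 .
$$

We have $D\Theta D=k^2b\,\boldsymbol\sigma\cdot\mathbf n'$, where $\mathbf n'=2(\mathbf n\cdot\hat{\mathbf p})\hat{\mathbf p}-\mathbf n$ is a unit vector. If $\theta$ is the angle between $\mathbf p$ and $\mathbf n$, the two branches $s=\pm1$ satisfy

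$$
E=\frac{k^2(1+\epsilon E)}\Delta+sb\sqrt{(1-\gamma)^2+4\gamma\cos^2\theta},\qquad\gamma=\frac{\lambda\epsilon k^2}\Delta .\tag{B1}
$$

For $\lambda=0$ the spectrum is isotropic at every value of $c$.

For $\lambda\ne0$, treat $y=\lambda\epsilon k^2\cos^2\theta$ as an independent variable. By the implicit function theorem, $E$ is analytic in $(\epsilon,y)$ near the origin, and

$$
E(0,y)=k^2+sb\sqrt{1+4y}=k^2+sb\,(1+2y-2y^2+\dots).\tag{B2}
$$

The coefficient of $\epsilon^j$ in the energy is therefore a polynomial of degree $j$ in $\cos^2\theta$. Its leading coefficient is $sb\binom{1/2}{j}(4\lambda k^2)^j$, which is non-zero for $\mathbf p\neq0$. The harmonic of rank $2j$ is thus exactly of order $c^{-2j}$, for every $j\ge1$. Choosing a generic Bloch vector and a function $\omega$ that selects one level shows that the second line of (17) is sharp.

The effect also occurs in a ground state with cubic symmetry. Take a cubic cell with periodic boundary conditions and smallest non-zero momentum $p_0$, and let $2b<p_0^2/2m$. Eight electrons fill the two states $\mathbf p=0$ and the six states $\pm p_0\hat{\mathbf e}_i$ with $s=-1$, and there is a gap above them. The terms linear in $y$ add up to a constant, and (B2) gives the total energy

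$$
{\rm const}+\frac{\lambda^2\,b\,p_0^4}{4m^4c^4}\,(n_x^4+n_y^4+n_z^4)+O(c^{-6}).\tag{B3}
$$

Finally, the Boltzmann conductivity of the uniform gas with a constant relaxation time is proportional to the sum of $\partial^2E/\partial p_i\partial p_j$ over occupied states. The anisotropic part of $E$ at order $\epsilon$ is $s\lambda\epsilon b\,(\mathbf p\cdot\mathbf n)^2/m$. If $\rho_\pm$ are the densities of the two branches, the AMR at leading order is

$$
\frac{\sigma_\parallel-\sigma_\perp}{\sigma}=\frac{\lambda b}{mc^2}\,\frac{\rho_+-\rho_-}{\rho_++\rho_-}.\tag{B4}
$$

## APPENDIX C: SELF-CONSISTENT TOTAL ENERGY

The Hamiltonian (1) results from varying a Hartree and exchange-correlation functional $E_{Hxc}[\rho,\mathbf m]$, with the spin density

$$
\mathbf m=\sum_a\Psi_a^\dagger\,{\rm diag}(\boldsymbol\sigma,\lambda\boldsymbol\sigma)\,\Psi_a .
$$

We assume $E_{Hxc}[\rho,R\mathbf m]=E_{Hxc}[\rho,\mathbf m]$, as holds in the local spin-density approximation. For $N$ occupied orbitals in a periodic cell, the substitution (5) turns the total energy into

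$$
\mathcal E=\sum_a\big[2\,{\rm Re}\langle u_a,kv_a\rangle-\|v_a\|^2\big]+\int V_{\rm ext}\,\rho+E_{Hxc}[\rho,\mathbf m'],\tag{C1}
$$

$$
\rho=\sum_a\big[|u_a|^2+\epsilon|h_Rv_a|^2\big],\qquad
\mathbf m'=\sum_a\big[u_a^\dagger\boldsymbol\sigma u_a+\lambda\epsilon\,(h_Rv_a)^\dagger\boldsymbol\sigma\,(h_Rv_a)\big].
$$

For any scalar function $w$ we have $\int w\,|h_Rv|^2=\langle v,(hwh)_Rv\rangle$. Hence $|h_Rv|^2$ has degree at most one in $R$, and $\mathcal E$ depends on $c$ and $R$ only through $x$. The same is true of the orthonormality conditions $\langle\psi_a,\mathcal J\psi_b\rangle=\delta_{ab}$.

Let $u_a^0$ be a non-relativistic self-consistent solution, with spin density $\mathbf m_0$. We hold the orientation fixed by requiring $\int\mathbf m_0\times\sum_au_a^\dagger\boldsymbol\sigma u_a=0$, which gives two conditions for a collinear state and three otherwise. We fix the unitary mixing of the orbitals by requiring the matrix $\langle u_a^0,u_b\rangle$ to be Hermitian. Neither requirement involves $c$ or $R$.

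We make two assumptions.

1. The potential $V_{\rm ext}$ is smooth, and the exchange-correlation energy density is a smooth function of $(\rho,\mathbf m)$ near the values taken by the solution.
2. The solution is non-degenerate, meaning that the constrained stationarity equations have an invertible linearization at $x=0$.

The Sobolev space $H^2$ of the cell is an algebra, and $h$ is bounded on every Sobolev space. By the first assumption, the stationarity equations define a smooth map from orbitals in $H^3$, Lagrange multipliers and $x$ into $H^2$ and the finitely many constraints. At $x=0$ they reduce to $v_a=ku_a$ and the non-relativistic Kohn–Sham equations.

By the second assumption, the implicit function theorem gives a branch of solutions whose energy is smooth in $x$. The Taylor argument of Sec. III C then proves (17) for $\mathcal E$. Since the energy is stationary, its first-order variation is $\sum_a\delta\mathsf H_{aa}$, evaluated with the non-relativistic self-consistent potentials. The calculation of Appendix A therefore applies to it unchanged.

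## APPENDIX D: INTERACTING ELECTRONS

Consider $N$ electrons in a periodic cell, in an arbitrary finite basis of plane waves. We use the Dirac–Coulomb Hamiltonian projected on the free states of positive energy. These states have the form $(a\,w,\ \sqrt\epsilon\,h\,a'w)$, where $w$ is a two-component spinor and

$$
a'=\frac{2k\,a}{1+\sqrt{1+4\epsilon k^2}},\qquad a^2+\epsilon a'^2=1 .
$$

The factors $a$ and $a'$, like the kinetic energy, are independent of spin and analytic at $\epsilon=0$.

We orient the magnetization with a field $R\mathbf b$ coupled to the spin of $w$, which is the conserved Foldy–Wouthuysen spin of the free electron. The substitution $w\to Uw$ for each electron turns this field into $\mathbf b$ and leaves the kinetic energy unchanged. The one-electron density operator at the point $\mathbf r$ becomes

$$
a\,\delta_{\mathbf r}\,a+\epsilon\,a'\,(h\,\delta_{\mathbf r}\,h)_R\,a' ,
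$$

which is analytic in $x$ with $\nu=1$.

The external potential is linear in the density operators and the Coulomb repulsion is bilinear in them. The $N$-electron Hamiltonian is therefore a finite Hermitian matrix, analytic in $x$, and its free energy at non-zero temperature is analytic in $x$ as well. By the argument of Sec. III C, the harmonic of rank $\ell$ of this free energy is $O(c^{-2\ell})$.
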